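\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\n}{\mathrm n}
\newcommand{\N}{\mathrm N}
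\newcommand{\M}{\mathrm M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{A Lefschetz theorem for quaternionic loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11G18, 14G35, 14F35}
\keywords{Shimura variety, quaternion algebra, forgetful map, fundamental group, monodromy}

\begin{abstract}
We prove that the image in Igusa's threefold of any Shimura curve attached to a maximal order has connected preimage in the Siegel upper half space. Its monodromy group is therefore all of $\Sp_4(\Z)$, although that of its normalization is a Fuchsian group. The same holds for multiplication by a rational quaternion algebra in every even dimension. Over a totally real field it holds for all quaternionic Shimura varieties outside finitely many Hilbert--Blumenthal varieties, and exceptions do occur. We also show that the whole locus of abelian surfaces with quaternionic multiplication of a given large discriminant is connected.
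\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be a totally indefinite quaternion division algebra whose centre $F$ is totally real of degree $n$. Principally polarized abelian varieties of dimension $2n$ with an action of a maximal order $\cO\subset B$ are parametrized by compact Shimura varieties $X_B$ of dimension $n$. Retaining only the action of the ring of integers $R$ of $F$ gives a morphism
$$
\pi_F: X_B\longrightarrow \cH_F
$$
to a Hilbert--Siegel variety of dimension $3n$. For $F=\Q$ this is a map from a Shimura curve to Igusa's threefold $\cA_2$.

Rotger \cite{Ro1} showed that the image $\widetilde X$ of $\pi_F$ is birational to an Atkin--Lehner quotient of $X_B$, from which it differs only at Heegner points. For $F=\Q$, the images belonging to a given discriminant $D$ are the irreducible components of the \emph{quaternionic locus} $\cQ_D\subset\cA_2$. They were related to Humbert surfaces and binary quadratic forms by Hashimoto--Murabayashi \cite{HaMu} and Runge \cite{Ru}, and counted by Rotger \cite{Ro2} and Lin--Yang \cite{LiYa}.

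These results describe the pieces from which the quaternionic locus is made. Our subject is the way the pieces are glued together, and we find that the gluing is as strong as it can be. The fundamental group of $X_B$ is the group $\cO^1$ of units of norm one, which is not even Zariski dense in the fundamental group $\Sp_4(R)$ of $\cH_F$. Nevertheless, \emph{the fundamental group of the image $\widetilde X$ maps onto that of $\cH_F$}. (Fundamental groups are meant in the sense of stacks.) This is true without exception when $F=\Q$. For any other $F$ it is true unless $\widetilde X$ lies on one of finitely many Hilbert--Blumenthal varieties. Moreover $\cQ_D$, which has $D^{1/2+o(1)}$ irreducible components, is connected for all large $D$.

Thus $\widetilde X$ behaves like an intersection of ample divisors. The usual theorems of Lefschetz type (cf.\ \cite{FuLa}, \cite{No}) do not explain this, since the normal bundle of $X_B$ is negative and a Shimura curve is only known to be a component of an intersection of Humbert surfaces. Self-crossings are familiar for curves on Hilbert modular surfaces \cite{HiZa}. Here, however, the codimension is twice the dimension, and a dimension count predicts that different branches never meet.

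The idea of the proof is that, although $X_B$ has no cusps, certain unipotent elements of $\Sp_4(R)$ move its period domain so little that the translate still meets it. These elements generate a Heisenberg group. We then use theorems of Tits and of Bass--Milnor--Serre, in the way that unipotent elements are used to prove the arithmeticity of monodromy groups in \cite{SiVe}. To join different components of $\cQ_D$ we construct common Heegner points and use the expansion of Cayley graphs of class groups, as in \cite{JMV}, with subconvexity in place of the Riemann hypothesis.

Our results are geometric, and say nothing about the rational points which motivate much of the work on these varieties. They are also incomplete in two respects. We do not determine the exceptional varieties for $F\ne\Q$, and we prove the connectedness of the whole quaternionic locus only over $\Q$ and beyond a bound for $D$ that we do not compute.

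Sections 1 and 2 fix the notation for quaternion orders and period domains, and Section 3 introduces the monodromy group of $\widetilde X$. The main theorems are stated in Section 4. In Section 5 we construct the unipotent elements, and the last two sections contain the proofs.

\section{Preliminaries on quaternion algebras}

We write $\beta\mapsto\bar\beta$, $\tr$ and $\n$ for the conjugation, reduced trace and reduced norm of $B$, and $\N$ for absolute norms. We use the following theorems of Eichler for a maximal order $\cO$ of $B$ (cf.\ \cite{Vi}, Chapter III). Left ideals are classified by the class of their norm in the class group of $F$. Every nonzero element of $R$ is a norm from $\cO$. The group $\cO^1$ is dense in $\prod_\fp\cO^1_\fp$.

\begin{definition}
A \emph{polarized order} is a pair $(\cO,\mu)$, where $\cO$ is a maximal order of $B$ and $\mu\in\cO$ satisfies $\mu^2=-D$ for a totally positive generator $D$ of the discriminant of $B$.
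\end{definition}

The ideal $\mu\cO$ is the different of $\cO$. Hence
$$
\psi(x,y)=\tr(\mu^{-1}x\bar y)
$$
is a perfect alternating pairing $\cO\times\cO\to R$. Right multiplication by $\beta$ multiplies $\psi$ by $\n(\beta)$. The adjoint of left multiplication by $\beta$ is left multiplication by $\beta^\dagger=\mu^{-1}\bar\beta\mu$.

We call $\alpha\in B$ \emph{symmetric} if $\alpha^\dagger=\alpha$. The symmetric elements form the orthogonal of $1$ for $\psi$. This space is $F\oplus E$, where $E$ is the plane of quaternions which anticommute with $\mu$. For $0\neq e\in E$ we have $B=\left(\frac{-D,\,e^2}{F}\right)$, so $e^2$ is totally positive. Put
$$
\cE=\{\alpha-\tfrac12\tr(\alpha):\ \alpha\in\cO\text{ symmetric}\}\subset E.
$$
This lattice is isomorphic to $(1^\perp\cap\cO)/R$, so $\psi$ is perfect on it. If $e=\alpha-\frac12\tr(\alpha)$, then $4e^2$ is the discriminant $\Delta(\alpha)=\tr(\alpha)^2-4\n(\alpha)$.

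For $e_1,e_2\in E$ write $e_1e_2=r+\lambda\mu$ with $r,\lambda\in F$. Then $r=\frac12(e_1e_2+e_2e_1)$ and $\psi(e_1,e_2)=-2\lambda$. Taking norms, we obtain
\begin{equation}\label{gram}
e_1^2e_2^2-r^2=\tfrac14 D\,\psi(e_1,e_2)^2 .
\end{equation}

\begin{lemma}\label{span}
The $R$-module $\cO$ is spanned by $\cO^1$.
\end{lemma}

\begin{proof}
By density it suffices to show that the ring $R_\fp[\cO_\fp^1]$ is $\cO_\fp$ for every $\fp$. If $\cO_\fp=\M_2(R_\fp)$, use the elementary matrices. Otherwise $\cO_\fp=R'\oplus R'\Pi$, where $R'$ is the unramified quadratic extension of $R_\fp$ and $\Pi^2$ is a uniformizer of $R_\fp$. A root of unity of order $\N\fp+1$ has norm one and generates $R'$. If $a\in R'$ has norm $1+\Pi^2$, then $a+\Pi$ also has norm one.
\end{proof}

Finally, let $\Lambda$ be any $R$-lattice of rank $4$ with a perfect alternating form $\psi$, and let $\Sym(\Lambda)$ be the module of its self-adjoint endomorphisms. The map $\alpha\mapsto\psi(\alpha\,\cdot,\cdot)$ identifies $\Sym(\Lambda)$ with the module of alternating forms on $\Lambda$. The Pfaffian then becomes a quadratic form $\n$ on $\Sym(\Lambda)$ with $\n(1)=1$, and
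$$
\alpha^2-t(\alpha)\alpha+\n(\alpha)=0,\qquad t(\alpha)=\n(\alpha+1)-\n(\alpha)-1 .
$$
On symmetric quaternions, $t$ and $\n$ are the reduced trace and norm. The square of $2\alpha-t(\alpha)$ is the scalar $\Delta(\alpha)=t(\alpha)^2-4\n(\alpha)$. For $R=\Z$, the lattice $(\Sym(\Lambda),\n)$ is a sum of three hyperbolic planes.

\section{Forgetful maps and their period domains}

Fix a polarized order $(\cO,\mu)$ and an integer $k\ge1$. Give $\Lambda=\cO^k$ the orthogonal sum of the forms $\psi$, and put $\Gamma=\Sp(\Lambda,\psi)\simeq\Sp_{4k}(R)$. Let $\fH$ be the space of $J\in\Sp(\Lambda\otimes_\Z\R)$ such that $J^2=-1$ and $\psi(x,Jx)$ is positive definite at each real place. It is the product of $n$ Siegel upper half spaces $\fH_{2k}$. Let
$$
\cD=\{J\in\fH:\ J\text{ commutes with left multiplication by }B\}.
$$
For $0\ne e\in E$, the elements $e/\sqrt{e^2}$ and $\mu/\sqrt D$ generate a finite group of symplectic transformations, and $\cD$ is its fixed locus. So $\cD$ is nonempty and geodesically convex. It is isomorphic to $\fH_k^n$. We denote by
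$$
\widetilde X=\Gamma\backslash\Gamma\cD\ \subset\ \Gamma\backslash\fH
$$
its image, so that $\Gamma\cD$ is the set of all periods of the points of $\widetilde X$.

For $F=\Q$ we have $\Gamma\backslash\fH=\cA_{2k}(\C)$. Then $\widetilde X$ has dimension $k(k+1)/2$ and consists of principally polarized abelian varieties with multiplication by $\cO$ and Rosati involution $\dagger$.

For $k=1$ and any $F$, we recover the image of $\pi_F$. Indeed, a datum of principal type in the sense of \cite{Ro1} consists of a polarized order and a left ideal $\cI$ whose norm lies in the class of the codifferent of $F$. That class is a square by a theorem of Hecke, so $\cI\simeq\fa\cO$ for an ideal $\fa$ of $R$. The Riemann form is $\tr_{F/\Q}(c\psi)$ for some $c\in F^*$. Passing from $(\cO,\psi)$ to $(\fa\cO,c\psi)$ does not change $\Gamma$, and only replaces $J$ by $-J$ at the places where $c<0$. Hence $\pi_F$ is identified with the natural map
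$$
\cO^1\backslash\cD\longrightarrow\Gamma\backslash\fH,
$$
where $\cO^1$ acts on $\Lambda$ by right multiplication. The source is compact, so the translates of $\cD$ by $\Gamma$ form a locally finite family.

If $\alpha\in\cO\setminus R$ is symmetric, then $S=F(\alpha)\cap\cO$ is a totally real quadratic order over $R$, and $\pi_F$ factors through the Hilbert--Blumenthal variety $\cH_S$.

\section{The monodromy group of the image}

\begin{definition}
The \emph{monodromy group} $\Gamma^0$ of $\widetilde X$ is the subgroup of $\Gamma$ generated by the elements $\gamma$ such that $\gamma\cD\cap\cD\neq\emptyset$.
\end{definition}

\begin{lemma}\label{component}
The set $\Gamma^0\cD$ is path connected. If $k=1$, it is a connected component of $\Gamma\cD$ and its stabilizer is $\Gamma^0$.
\end{lemma}

\begin{proof}
The first assertion follows by induction on the length of a word in the generators. If $\gamma\cD$ meets $\gamma'\cD$, then $\gamma^{-1}\gamma'\in\Gamma^0$. So the sets $\gamma\Gamma^0\cD$, for $\gamma\in\Gamma/\Gamma^0$, are disjoint. When $k=1$ they are closed and form a locally finite family.
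\end{proof}

The group $\Gamma^0$ contains the stabilizer of $\cD$. For $k=1$ this stabilizer is an extension of $\cO^1$ by Atkin--Lehner involutions, and it is the group studied in \cite{Ro1}. The other generators come from Heegner points at which two translates of $\cD$ cross.

\section{Main theorems and their consequences}

\begin{theorem}\label{mainQ}
Let $F=\Q$. For every polarized order $(\cO,\mu)$ and every $k\geq1$ we have $\Gamma^0=\Gamma\simeq\Sp_{4k}(\Z)$. In particular, the preimage of $\widetilde X\subset\cA_{2k}$ in $\fH_{2k}$ is connected.
\end{theorem}

\begin{theorem}\label{mainF}
Let $k=1$. For every totally real field $F$ there is a constant $c_F$ with the following property. If $(\cO,\mu)$ is a polarized order over $F$ such that $\N(\Delta(\alpha))>c_F$ for all symmetric $\alpha\in\cO\setminus R$, then $\Gamma^0=\Gamma$.

Consequently there is a finite set of totally real quadratic orders $S$, depending only on $F$, such that the preimage of $\widetilde X$ in $\fH_2^n$ is connected unless $\pi_F$ factors through one of the varieties $\cH_S$.
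\end{theorem}

The second assertion follows from the first, as only finitely many quadratic orders over $R$ have discriminant of bounded norm. The primes which split in the fraction fields of all these orders have positive density. As soon as $B$ ramifies at one of them, none of the orders embeds in $B$ and the theorem applies.

For $F=\Q$ and $k=1$, let $\cQ_D\subset\cA_2$ be the union of the curves $\widetilde X$ over all polarized orders of discriminant $D$. It is the locus of principally polarized abelian surfaces whose endomorphism ring contains a maximal order of $B$ stable under the Rosati involution.

\begin{theorem}\label{mainD}
For every sufficiently large $D$, the quaternionic locus $\cQ_D$ is connected, and so is its preimage in $\fH_2$.
\end{theorem}

We first translate these statements into the language of fundamental groups.

\begin{corollary}
Let $Z$ be one of the varieties $\widetilde X$ with $\Gamma^0=\Gamma$, or $\cQ_D$ with $D$ large. Let $\Gamma'\subset\Gamma$ be any torsion-free subgroup of finite index, and let $Z'$ be the preimage of $Z$ in $\Gamma'\backslash\fH$. Then $Z'$ is connected and
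$$
\pi_1(Z')\longrightarrow\pi_1(\Gamma'\backslash\fH)=\Gamma'
$$
is surjective. The same holds for any irreducible closed subvariety of $\Gamma\backslash\fH$ which contains $Z$.
\end{corollary}

\begin{proof}
The preimage of $Z$ in $\fH$ is a path connected Galois covering of $Z'$ with group $\Gamma'$. If $Z_1\supset Z$ is irreducible, every irreducible component of its preimage in $\fH$ maps onto $Z_1$, and so meets the preimage of $Z$. Hence the preimage of $Z_1$ is also path connected.
\end{proof}

For example, over the fine moduli space of level $N\ge3$ each Shimura curve gives a connected projective curve of abelian surfaces. All of these surfaces have quaternionic multiplication, and yet the monodromy group of the family is the full principal congruence subgroup of level $N$ in $\Sp_4(\Z)$.

The exceptions in Theorem \ref{mainF} cannot be removed, even for large discriminants.

\begin{proposition}\label{exception}
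Let $k=1$, and let $L/F$ be a totally real quadratic extension unramified at every finite prime. Suppose that its ring of integers $R_L$ is embedded in $\cO$ as a ring of symmetric elements. Then $\Gamma^0$ normalizes $L$, and $\Gamma\cD$ has infinitely many connected components.
\end{proposition}

\begin{proof}
Let $0\neq e\in L\cap E$. Suppose that $J\in\gamma\cD\cap\cD$, and put $e'=\gamma e\gamma^{-1}$. By Section 1, $ee'+e'e=2\rho e^2$ for some $\rho\in F$. The endomorphisms $e\pm e'$ are self-adjoint for the definite form $\psi(\cdot,J\cdot)$, and their squares are $2(1\pm\rho)e^2$. So $|\rho|\le1$ at every real place.

At a prime $\fp$, write $R_L\otimes R_\fp=R_\fp[\alpha]$ and put $t=\tr(\alpha)$, $\alpha'=\gamma\alpha\gamma^{-1}$. Then $\Delta(\alpha)$ is a unit, $2\alpha-t$ is a multiple of $e$, and
$$
\rho\,\Delta(\alpha)=t^2+2(\alpha\alpha'+\alpha'\alpha-t\alpha-t\alpha')\in t^2+2R_\fp .
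$$
Thus $\rho\in R$. When $\fp\mid2$ the element $t$ is a unit, so $\rho\neq0$. Taking the norm we find $\rho=\pm1$, whence $e'=\pm e$. The normalizer of $L$ has infinite index in the Zariski dense group $\Gamma$, and we conclude by Lemma \ref{component}.
\end{proof}

For instance, let $F=\Q(\sqrt{10})$ and let $L=F(\sqrt5)$ be its Hilbert class field. The product of two distinct non-principal primes of $F$ has a totally positive generator $D$. Put $\cO=R_L\oplus R_L\mu$, with $\mu^2=-D$ and $\mu a=\bar a\mu$ for $a\in L$. This is a polarized order to which the proposition applies, and there are infinitely many choices of $D$.

\section{Unipotent elements of the monodromy group}

In this section $k=1$. For $x,v\in B$ with $\psi(x,v)=0$ and for $c\in F$, define symplectic transformations of $B$ by
$$
\sigma_{x,v}(y)=y+\psi(y,x)v+\psi(y,v)x,\qquad \tau_{x,c}(y)=y+c\,\psi(y,x)x .
$$
A direct computation gives $\sigma_{x,ax}=\tau_{x,2a}$ and
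\begin{align}
\sigma_{x,v}\,\sigma_{x,w}&=\sigma_{x,v+w}\,\tau_{x,\psi(w,v)},\label{heis}\\
\tau_{x+v,c}&=\tau_{x,c}\,\sigma_{x,cv}\,\tau_{v,c}.\label{long}
\end{align}
For fixed $x\neq0$, the products $\sigma_{x,v}\tau_{x,c}$ form a Heisenberg group $U(x)$, the unipotent radical of the stabilizer of the line $Fx$. We abbreviate $\sigma_e=\sigma_{1,e}$ and $\tau_c=\tau_{1,c}$.

\begin{lemma}\label{integral}
$U(1)\cap\Gamma=\{\sigma_e\tau_c:\ e\in\cE,\ c\in R\}$.
\end{lemma}

\begin{proof}
For a symmetric $v$ and $e=v-\frac12\tr(v)$ we have $\sigma_v=\sigma_e\tau_{\tr(v)}$. So the right side consists of the $\sigma_v\tau_c$ with $v\in\cO$ symmetric and $c\in R$, and these preserve $\cO$. Conversely, choose $y\in\cO$ with $\psi(y,1)=1$. An element of $U(1)$ can be written as $\sigma_v\tau_c$ with $\psi(y,v)=0$, and it sends $y$ to $y+v+c$. If this lies in $\cO$, pairing with $y$ gives $c\in R$, and then $v\in\cO$.
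\end{proof}

The next statement is the geometric heart of the paper.

\begin{proposition}\label{cross}
Let $e\in E$. If $D-e^2$ is totally positive, then $\sigma_e\cD\cap\cD\neq\emptyset$.
\end{proposition}

\begin{proof}
We may assume $e\neq0$ and work at one real place at a time. Identify the completion of $B$ with $\M_2(\R)$ in such a way that
$$
\mu=\sqrt D\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e=\sqrt{e^2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Regard a matrix $y$ as the pair $(y_1,y_2)$ of its rows, and let $[\ ,\ ]$ be the determinant on $\R^2$. Then
$$
\psi(y,y')=D^{-1/2}\bigl([y_1,y_1']+[y_2,y_2']\bigr).
$$
The points of $\fH_2$ which commute with $e$ are the pairs $(J_1,J_2)\in\fH_1\times\fH_1$ acting on the two rows. Those which also commute with $\mu$ form the diagonal $J_1=J_2$.

Let $x_1,x_2$ be the rows of the identity matrix, and put $c=2\sqrt{e^2/D}$. Substituting in the definition, we find that $\sigma_e$ acts on the two rows by the elements
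$$
u_1(y_1)=y_1+c\,[y_1,x_1]\,x_1,\qquad u_2(y_2)=y_2-c\,[y_2,x_2]\,x_2
$$
of $\SL_2(\R)$. The diagonal meets its translate by $(u_1,u_2)$ exactly when $u_2^{-1}u_1$ has a fixed point in $\fH_1$. The trace of $u_2^{-1}u_1$ is $2-c^2=2-4e^2/D$, which lies strictly between $-2$ and $2$. So this element is elliptic.
\end{proof}

\begin{proposition}\label{generate}
If $\Gamma^0$ contains $U(1)\cap\Gamma$, then $\Gamma^0=\Gamma$.
\end{proposition}

\begin{proof}
We use two known results. By Tits \cite{Ti}, the root elements of $\Sp_4(R)$ with parameters in a nonzero ideal generate a subgroup of finite index. By Bass--Milnor--Serre \cite{BMS}, since $F$ has a real place, every arithmetic subgroup of $\Sp_4(F)$ is a congruence subgroup.

As $\cO^1\subset\Gamma^0$, the group $\Gamma^0$ contains $U(u)\cap\Gamma$ for all $u\in\cO^1$. Fix a prime $\fp$. By Lemma \ref{span} we can choose $u\in\cO^1$ such that $\psi(1,u)$ is a unit at $\fp$. Complete $x=1$ and $x'=u/\psi(1,u)$ to a symplectic basis $x,x',y,y'$ of $B$ which is also a basis of $\cO_\fp$.

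With respect to this basis, $U(x)$ and $U(x')$ contain six of the eight root groups. The remaining two consist of the $\tau_{y,c}$ and of the $\tau_{y',c}$. Now $\sigma_{x',ay}$ sends $x$ to $x+ay$, so it conjugates $\tau_{x,c}$ into $\tau_{x+ay,c}$. By \eqref{long}, $\tau_{y,ca^2}$ therefore lies in the group generated by
$$
\sigma_{x',ay},\qquad\tau_{x,c},\qquad\sigma_{x,cay}.
$$
The same holds for $y'$. It follows that $\Gamma^0$ contains all root elements with parameters in some nonzero ideal. Hence $\Gamma^0$ is a congruence subgroup of $\Gamma$.

It remains to see that $\Gamma^0$ is dense in $\prod_{\mathfrak q}\Sp(\cO_{\mathfrak q})$. By Lemma \ref{integral}, the closure of $U(x)\cap\Gamma$ is the product of the corresponding local groups, and likewise for $x'$. The computation above, with $a=1$ and $c\in R_\fp$, shows that the closure of $\Gamma^0$ contains all eight root groups of the factor $\Sp(\cO_\fp)$. These generate that factor. Since $\fp$ was arbitrary, $\Gamma^0$ is dense.
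\end{proof}

\begin{corollary}\label{criterion}
Suppose that $\cE$ has a $\Z$-basis $e_1,\dots,e_{2n}$ such that the elements $D-e_i^2$ and $D-(e_i+e_j)^2$, for $i\ne j$, are all totally positive. Then $\Gamma^0=\Gamma$.
\end{corollary}

\begin{proof}
By Lemma \ref{integral} and Proposition \ref{cross}, $\Gamma^0$ contains the $\sigma_{e_i}$ and the $\sigma_{e_i+e_j}$. By \eqref{heis} it contains the $\tau_{\psi(e_i,e_j)}$. Since $\psi$ is perfect on $\cE$, the values $\psi(e_i,e_j)$ generate $R$ additively. So $\Gamma^0$ contains $\tau_c$ for all $c\in R$ and, by \eqref{heis} again, $\sigma_e$ for all $e\in\cE$. Now apply Proposition \ref{generate}.
\end{proof}

\section{Proof of Theorems \ref{mainQ} and \ref{mainF}}

\subsection{Shimura curves}
Let $F=\Q$ and $k=1$. Write the binary form $4e^2$ on $\cE$ in a reduced basis $e_1,e_2$, with Gram matrix
$$
\begin{pmatrix}m_1&-b\\-b&m_2\end{pmatrix},\qquad 0\le 2b\le m_1\le m_2 .
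$$
By \eqref{gram}, $m_1m_2-b^2=4D$, and hence $m_1^2\le16D/3$. Since $B$ is a division algebra, $m_1$ is the discriminant of a real quadratic order, so $m_1\ge5$. The value $m_3=m_1+m_2-2b$ of the form at $e_1+e_2$ satisfies
$$
m_1\le m_2\le m_3=\frac{4D+(m_1-b)^2}{m_1}\le\frac{4D}5+\sqrt{\frac{16D}3}<4D .
$$
Corollary \ref{criterion} gives $\Gamma^0=\Gamma$.

\subsection{Higher dimension over $\Q$}
Let $F=\Q$ and $k\geq2$. Put $h(x,y)=\sum x_i\bar y_i$, so that $\psi=\tr(\mu^{-1}h)$. If $y\in\Lambda$ and $h(y,y)=1$, then $\Lambda$ is the orthogonal sum of $\cO y\simeq(\cO,\psi)$ and the $\cO$-module $\Lambda'=\{x:h(x,y)=0\}$. The fixed point argument of Section 2 gives a positive complex structure on $\Lambda'\otimes\R$ which commutes with $B$. Adding it to complex structures on $\cO y\otimes\R$, we deduce from the case $k=1$ that $\Gamma^0$ contains $\Sp(\cO y)\times\{1\}$. In particular, $\Gamma^0$ contains the transvection along $y$.

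Taking the coordinate vectors for $y$, we get $\Sp(\cO)^k\subset\Gamma^0$. Next choose $\beta_1,\beta_2\in\cO$ of norms $2$ and $-1$. They are primitive vectors of $\cO$, and $y=(0,\dots,\beta_1,\beta_2,\dots,0)$ satisfies $h(y,y)=1$. Since $\Sp_4(\Z)$ is transitive on primitive vectors, $\Gamma^0$ contains the transvection along the sum of any two primitive vectors lying in consecutive summands.

Let $a_1,b_1,\dots,a_{2k},b_{2k}$ be a symplectic basis of $\Lambda$ adapted to the summands. We have shown that $\Gamma^0$ contains the transvections along all the $a_i$, $b_i$ and $b_i-b_{i+1}$. These generate $\Sp_{4k}(\Z)$ (cf.\ \cite{FaMa}, Chapter 6), and Theorem \ref{mainQ} follows. $\Box$

\subsection{Totally real fields}
Let $k=1$. Implied constants in this subsection depend only on $F$. At each real place give $E$ the Euclidean form $e^2/D$, and give $E\otimes_\Q\R$ the sum of these forms. By \eqref{gram}, the area form at each place is $|\psi|/2\sqrt D$. As $\psi$ is perfect on $\cE$, the covolume of $\cE$ is $\ll\N(D)^{-1/2}$.

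Let $\lambda_1\le\dots\le\lambda_{2n}$ be the successive minima of $\cE$. The hypothesis says that $\N(4e^2)>c_F$ for $0\neq e\in\cE$, so $\lambda_1^{2n}\gg c_F/\N(D)$. Among $n+1$ vectors independent over $\Q$, two are independent over $F$. Multiplying them by a fixed $\Z$-basis of $R$ shows that $\lambda_{2n}\ll\lambda_{n+1}$. Minkowski's second theorem now gives
$$
\lambda_1^n\lambda_{2n}^n\ll\N(D)^{-1/2},\qquad\text{so that}\qquad\lambda_{2n}^n\ll c_F^{-1/2}.
$$
The lattice $\cE$ has a basis of vectors of length $\ll\lambda_{2n}$. If $c_F$ is large enough, they all have length less than $1/2$, and Corollary \ref{criterion} applies. This proves Theorem \ref{mainF}. $\Box$

\section{Proof of Theorem \ref{mainD}}

From now on $F=\Q$ and $k=1$. By Theorem \ref{mainQ} it suffices to prove that $\cQ_D$ itself is connected. The letter $\eps$ denotes an arbitrarily small positive number, on which implied constants may depend.

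We shall use several times the following case of Legendre's sieve. If at most two residue classes are excluded modulo each of $r$ odd primes, then any $9^r+1$ consecutive integers contain one which is not excluded. Indeed, among $H$ consecutive integers at least $3^{-r}H-3^r$ survive. When the primes divide a positive integer less than $4D$, we have $9^r\ll D^\eps$.

\subsection{Components and binary forms}
Write $[a,b,c]$ for the form $ax^2+bxy+cy^2$. Let $\cS_D$ be the set of positive definite forms $q=[a,2b,c]$, with $a,b,c\in\Z$ and $ac-b^2=4D$, which take only values congruent to $0$ or $1$ modulo $4$ and satisfy $\left(\frac{-D,\,a}{\Q}\right)\simeq B$. In the last condition $a$ may be replaced by any nonzero value of $q$. For a polarized order, the form $4e^2$ on $\cE$ belongs to $\cS_D$. The following lemma is known (cf.\ \cite{Ru}, \cite{LiYa}); we recall its proof.

\begin{lemma}\label{forms}
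Every $q\in\cS_D$ comes from a polarized order and determines its curve $X_q\subset\cA_2$. If $J\in\fH_2$ commutes with a sublattice of $(\Sym(\Z^4)/\Z,\Delta)$ isometric to $q$, then $J$ lies over $X_q$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ generate the Clifford algebra of $q$, so that $u_1^2=a$, $u_2^2=c$ and $u_1u_2+u_2u_1=2b$. Let $t_1,t_2\in\{0,1\}$ be the residues of $a,c$ modulo $4$. The condition on the values of $q$ gives $b\equiv t_1t_2 \pmod 2$. Hence, with $\alpha_i=(t_i+u_i)/2$, the elements $1,\alpha_1,\alpha_2,\alpha_1\alpha_2$ span an order $\cO$. The element $\mu=\alpha_1\alpha_2-\alpha_2\alpha_1$ has square $-D$ and anticommutes with $u_1$ and $u_2$, so the algebra is $B$. The reduced discriminant of $\cO$ is $\tr(\mu\,\overline{\alpha_1\alpha_2})=D$. So $(\cO,\mu)$ is a polarized order with form $q$.

A sublattice as in the statement makes $\Z^4$ into an $\cO$-module, which is free by Eichler's theorem. The symplectic form of $\Z^4$ is unimodular and induces $\dagger$, so it is $\pm\psi$. Right multiplication by a unit of norm $-1$ corrects the sign.
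\end{proof}

A form in $\cS_D$ is either primitive of discriminant $-16D$ (\emph{type} I), or four times a primitive form of discriminant $-D$ (\emph{type} II). The second type requires $D\equiv3\pmod4$. The primitive forms belonging to each type, if there are any, make up exactly one genus. Indeed, the conditions defining $\cS_D$ are local. They also prescribe all the assigned characters (cf.\ \cite{Co}, \S3): a value prime to an odd $p\mid D$ is a non-residue modulo $p$, and in type I an odd value is $1$ modulo $4$, and is $5$ modulo $8$ when $D$ is even.

\subsection{Common Heegner points}
We construct a point on two curves by prescribing its ternary lattice of symmetric endomorphisms, that is, its refined Humbert invariant in the sense of Kani \cite{Ka}.

\begin{lemma}\label{glue}
Let $q_i=[m,2b_i,c_i]\in\cS_D$ for $i=1,2$. Suppose that there is an integer $s$ such that
$$
s\equiv mc_1c_2-b_1b_2\pmod{2m},\qquad|s|<4D,
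$$
and such that $m(s^2-16D^2)$ is not a square in $\Q_p$ for any $p\mid D$. Then $X_{q_1}$ meets $X_{q_2}$.
\end{lemma}

\begin{proof}
Put $x=(s+b_1b_2)/m$, and let $M$ be the lattice with Gram matrix
$$
\begin{pmatrix}m&b_1&b_2\\b_1&c_1&x\\b_2&x&c_2\end{pmatrix}.
$$
Its determinant is $\delta=(16D^2-s^2)/m$, so it is positive definite. Since $x\equiv c_1c_2\pmod2$, its values are $0$ or $1$ modulo $4$. It contains both $q_1$ and $q_2$.

Let $(\cO,\mu)$ have form $q_1$. By hypothesis $\Q(\sqrt{-\delta})$ splits $B$, so there is a pure quaternion $z$ with $z^2=-\delta/4D^2$. The endomorphism $y\mapsto\mu yz$ of $B$ is self-adjoint, anticommutes with $E$ and has square $\delta/4D$. As $M\otimes\Q\simeq q_1\perp\langle\delta/4D\rangle$, we can realize $M$ inside the subspace $t=0$ of $\Sym(\cO)\otimes\Q$, with quadratic form $u\mapsto u^2$.

The form $\n$ is integral on the lattice
$$
M'=\{(t+u)/2:\ u\in M,\ t\in\Z,\ t\equiv u^2\ (\mathrm{mod}\ 2)\}.
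$$
Enlarge $M'$ to a maximal integral lattice of the split space $\Sym(\cO)\otimes\Q$. This lattice is even unimodular of signature $(3,3)$, hence isometric to $\Sym(\Z^4)$. By Eichler's criterion (cf.\ \cite{GHS}, \S3), its isometry group is transitive on the vectors with $\n=1$. We obtain an isometric embedding $M'\hookrightarrow\Sym(\Z^4)$ which sends $1$ to $1$, and so an embedding of $M$ in $(\Sym(\Z^4)/\Z,\Delta)$.

An orthonormal basis of $M\otimes\R$ now gives three anticommuting self-adjoint involutions $u_1,u_2,u_3$ of $\R^4$. Their product $J$ is symplectic, commutes with each of them and has square $-1$. The $u_i$ generate the algebra $\M_2(\C)$, so they generate a finite group acting irreducibly on $\R^4$. This group preserves the symmetric form $\psi(\cdot,J\cdot)$, which is therefore definite. Thus one of $\pm J$ lies in $\fH_2$, and by Lemma \ref{forms} it lies over both curves.
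\end{proof}

\begin{proposition}\label{meet}
Let $\eps>0$ and let $D$ be large in terms of $\eps$. If $q_1,q_2\in\cS_D$ primitively represent the same integer $m\le D^{1-\eps}$, then $X_{q_1}$ meets $X_{q_2}$.
\end{proposition}

\begin{proof}
Write $q_i=[m,2b_i,c_i]$, $s_0=mc_1c_2-b_1b_2$ and $s=s_0+2mj$. The condition $|s|<4D$ allows $j$ to run through an interval of length $4D/m\geq4D^\eps$. We examine the condition of Lemma \ref{glue} at each $p\mid D$.

If $p$ is odd and $p\nmid m$, then $m$ is a non-residue and it suffices that $p\nmid s$. If $p$ is odd and $p\mid m$, then $mc_i-b_i^2=4D$ shows that $p\mid b_i$ and $p^2\nmid m$. In this case $p\mid s$, and $m(s^2-16D^2)$ has valuation $3$ provided that $s/p\not\equiv\pm4D/p\pmod p$. Either way, at most two classes of $j$ modulo $p$ are excluded.

Let $p=2$. We claim that $s_0-4D\in2m\Z_2$. If $m$ is odd, then $b_i\equiv c_i\pmod 2$ and $s_0$ is even. If $m$ is even, then $4\mid m$, the $c_i$ are odd because the $q_i$ have type I, and $(m/4)c_i=D+(b_i/2)^2$. So either $v_2(m)=2$ and both $b_i/2$ are odd, or $v_2(m)=3$ and both $b_i/2$ are even. In the first case $s_0\equiv0\equiv4D\pmod8$, and in the second $s_0\equiv8\equiv4D\pmod{16}$. This proves the claim, and shows that $v_2(2m)\le4$. By fixing $j$ modulo $2^7$ we can therefore arrange that $v_2(s-4D)$ is $5$ or $6$, as we please. Then $v_2(s+4D)=4$, and one of the two choices makes the valuation of $m(s^2-16D^2)$ odd.

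The sieve now provides a suitable $j$.
\end{proof}

\subsection{Forms with a small minimum}
Fix one of the two types. Let $\Cl$ be the class group of the quadratic order of discriminant $-16D$ or $-D$ respectively. The forms of this type correspond to a coset $\cG$ of $\Cl^2$, and we write $X_a$ for the curve attached to $a\in\cG$. All ideals below are integral and invertible. Let $\nu(a)$ be the least norm of an ideal in a class $a\in\Cl$.

We need two results from analytic number theory. The first is the subconvexity bound of Duke--Friedlander--Iwaniec \cite{DFI}, in the general form of Michel--Venkatesh \cite{MiVe}. It gives an absolute constant $\eta>0$ such that
\begin{equation}\label{subconvex}
L(\tfrac12+it,\chi)\ll(1+|t|)\,D^{1/4-2\eta}
\end{equation}
for all characters $\chi$ of $\Cl$. We may assume that $\eta\le1/100$. The second is the bound of Linnik--Vinogradov type proved by Pollack \cite{Po}: if $\chi$ is a quadratic Dirichlet character to a modulus $Q$ which is large in terms of $\eps$, there is a prime $\ell\le Q^{1/4+\eps}$ with $\chi(\ell)=1$.

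Call $a\in\cG$ \emph{thin} if $\nu(a)<D^\eta$. There are $\ll D^{\eta+\eps}$ thin classes. They may represent too few small integers for Proposition \ref{meet} to be of use, so we treat them separately.

\begin{lemma}\label{thin}
Let $D$ be large. If $a$ is thin, then $X_a$ meets $X_{a'}$ for some $a'\in\cG$ which is not thin.
\end{lemma}

\begin{proof}
Choose a prime $\ell\nmid2D$ which splits in $\Q(\sqrt{-D})$, and a power $N$ of $\ell$ with $D^{0.1}\le N\le D^{0.26}$. Let $q\in\cS_D$ be the reduced form attached to $a$. Its first two coefficients are $\ll D^\eta$ and the last is $\ll D$.

The polynomial $q(j,1)$ has a simple root modulo $\ell$. By Hensel's lemma, $q(j,1)\equiv4DN\pmod{N^2}$ for all $j$ in some class modulo $N^2$. Modulo an odd $p\mid D$ the polynomial has at most two roots, and if $D$ is even it takes an odd value. By the sieve we find $0<j\ll N^2D^\eps$ such that $m=q(j,1)$ is prime to $D$ and
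$$
m=Nm',\qquad m'\equiv4D\pmod N .
$$
Since $m'\ll D/N+D^{\eta+2\eps}N^3$, we have $m'<4D$.

The form $q$ is properly equivalent to some $q_1=[m,2b_1,c_1]$. Choose $b_2$ with $b_2\equiv b_1\pmod{4m'}$ and $b_2\equiv-b_1\pmod N$, and put $c_2=(4D+b_2^2)/m$. Then $c_2$ is an integer congruent to $c_1$ modulo $8$. So $q_2=[m,2b_2,c_2]$ lies in $\cS_D$ and has the same type as $q$. Its class is $a'=a[\fd]^{2}$, where $\fd$ is one of the two primitive ideals of norm $N$.

We apply Lemma \ref{glue} with $s=4D-2m'$. Clearly $|s|<4D$. Both $s$ and $mc_1c_2-b_1b_2$ are congruent to $4D$ modulo $2m'$ and to $-4D$ modulo $N$. Moreover
$$
m(s^2-16D^2)=m\,(2m')^2\,(1-4D/m').
$$
For $p\mid D$ the last factor is a square in $\Q_p$, while $m$ is not, because $B$ ramifies at $p$. So $X_a$ meets $X_{a'}$.

Suppose that $a'$ were thin, and take $\fa\in a$ and $\fb\in a'$ of norms less than $D^\eta$. Then $\fa\bar\fb\fd^2$ is a principal ideal of norm less than $D^{2\eta}N^2<D/4$, so it is generated by a rational integer. That integer lies in $\fd^2$, so it is a multiple of $N^2$. This gives $N^4<D^{2\eta}N^2$, which is false.
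\end{proof}

\subsection{Components of the same type}
Put $Y=D^{1/2-\eta}$, and fix a smooth nonzero function $w\ge0$ supported in $[1,2]$. Let $\fd$ run over the primitive ideals of norm prime to $2D$. For a character $\chi$ of $\Cl$, the series $\sum\chi(\fd)\N\fd^{-s}$ equals $L(s,\chi)/\zeta(2s)$ with the Euler factors at $2D$ removed. By Mellin inversion, \eqref{subconvex} and Siegel's theorem,
\begin{equation}\label{sums}
d:=\sum_\fd w(\N\fd/Y)\gg YD^{-\eps},\qquad
\sum_\fd\chi(\fd)\,w(\N\fd/Y)\ll YD^{-\eta/2}\quad(\chi\neq1).
\end{equation}

By a \emph{step} we mean a pair $(a,\fd)$ with $a\in\cG$ and $Y\le\N\fd\le2Y$. It goes from $a$ to $a[\fd]^2$ and has weight $w(\N\fd/Y)$. The steps make $\cG$ into a weighted Cayley graph of $\Cl^2$, which is symmetric and has degree $d$. Its other eigenvalues are the sums in \eqref{sums} for the characters $\chi^2\neq1$, so they are $o(d)$. Consequently, for large $D$:
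\begin{equation}\label{expand}
\text{if }|U|\le\tfrac12|\cG|,\text{ the steps leaving }U\subset\cG\text{ have total weight}\ \ge\tfrac13 d\,|U| .
\end{equation}

Call a step \emph{good} if $\nu(a[\fd])\ge YD^{\eta/4}$, and \emph{bad} otherwise. We claim that the curves at the two ends of a good step meet. The reduced form of the class $a[\fd]$ has coefficients $\ll D^{1-\eta/4}/Y$. Sieving its values at the vectors $(j,1)$, we find a primitive ideal $\fc\in a[\fd]$ whose norm is prime to $\N\fd$ and is $\ll D^{1-\eta/4+\eps}/Y$. Then $\fc\bar\fd\in a$ and $\fc\fd\in a[\fd]^2$ are primitive ideals with the same norm, which is $\ll D^{1-\eta/4+\eps}$. The claim follows from Proposition \ref{meet}.

Now let $a$ be a class which is not thin. A bad step $(a,\fd)$ yields an ideal $\fc\bar\fd\in a$ of norm at most $Z=2Y^2D^{\eta/4}$, and each such ideal arises from $\ll D^\eps$ steps. Counting the nonzero lattice points in an ellipse, we see that the number of bad steps from $a$ is
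$$
\ll D^\eps\Bigl(\frac Z{\sqrt D}+\sqrt{\frac Z{\nu(a)}}\Bigr)\ll YD^{-3\eta/8+\eps}=o(d).
$$

Suppose that $\bigcup_{a\in\cG}X_a$ is disconnected. Then the set $U$ of classes belonging to one of its connected components satisfies $0<|U|\le|\cG|/2$. Every step which leaves $U$ is bad. Separating the thin classes from the others, we get from \eqref{expand}
$$
\tfrac13d\,|U|\le o(d)\,|U|+O(d\,D^{\eta+\eps}),
$$
so $|U|\ll D^{\eta+\eps}$.

On the other hand, by Lemma \ref{thin} the set $U$ contains a class which is not thin. There are $\gg d$ good steps from this class, and all of them end in $U$. Since $4Y^2<D/4$, a class contains at most one primitive ideal of norm at most $2Y$. So at most $|\Cl[2]|\ll D^\eps$ of these steps have the same end. Hence $|U|\gg D^{1/2-\eta-\eps}$, a contradiction. We have shown that the curves of each type have connected union.

\subsection{Joining the two types}
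Suppose finally that both types occur, so that $D\equiv3\pmod4$. By Lemma \ref{thin} there is a class of type I which is not thin. Its reduced form $q$ has coefficients $\ll D^{1-\eta}$. Over $\Z_2$ we have $q\simeq[u,0,4D/u]$ for a unit $u$. So $q$ takes a value of valuation $2$ on a whole class of primitive vectors modulo $8$, and hence on a primitive integral vector of bounded size. Thus $q$ is equivalent to a form $[4m',4b,c]$ with
$$
m'\text{ odd},\qquad m'\ll D^{1-\eta},\qquad m'c=D+b^2 .
$$
As $q$ is primitive, $c$ is odd and $b$ is even. Put $b'=b+m'$ and $c'=(D+b'^2)/m'$. Then $c'$ is an integer divisible by $4$, so $[4m',4b',c']$ is a form of type II in $\cS_D$. Both forms represent $4m'$ primitively, and their curves meet by Proposition \ref{meet}. Therefore $\cQ_D$ is connected. $\Box$

\end{document}
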